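\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Defn}[Thm]{Definition}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathrm{I}}
\newcommand{\two}{\mathrm{II}}

\title{On the Inverse Galois Problem for the Suzuki Group $\Sz(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the simple Suzuki group $\Sz(8)$ is the Galois group of a regular extension of $\QQ(t)$, and hence a Galois group over $\QQ$. The extension is a GAR-realisation. It is obtained from a family of coverings of the projective line with monodromy in $\Sp_4(8)\rtimes\la\tau\ra$, where $\tau$ is the outer involution whose centraliser is $\Sz(8)$. The relevant braid orbit is determined by a linear action on $(\ZZ/9\ZZ)^2$, and all calculations can be done by hand.
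\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Given a finite group $H$, the inverse Galois problem asks for a Galois extension of $\QQ$ with group $H$. Its regular form asks for a Galois extension $L/\QQ(t)$ with group $H$ such that $\QQ$ is algebraically closed in $L$. (By Hilbert's irreducibility theorem, the regular form implies the original one.) Rigidity, braid orbits and Galois representations have produced realisations of many simple groups; see \cite{MM}. The smallest simple group left open in Zywina's survey \cite{Zy} is the Suzuki group $\Sz(8)={}^2B_2(8)$, of order $29120$. This case is also recorded as open by Chen \cite[\S 5.4]{Ch}, who discusses an approach through coverings of elliptic curves.

In this article, we solve both forms of the problem for this group.

\begin{Thm}\label{main}
There is a Galois extension $L/\QQ(t)$ with group $\Sz(8)$ such that $\QQ$ is algebraically closed in $L$. In particular, $\Sz(8)$ is a Galois group over $\QQ$, and over every number field.
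\end{Thm}

The construction is compatible with the automorphisms of the group. Recall from \cite[Chapter IV, \S 3]{MM} that a \textit{GAR-realisation} over a field $k$ of a finite group $H$ with trivial centre is a Galois extension $N/k(t)$ with group $H$, regular over $k$, such that
\begin{itemize}
\item[(A)] the action of $H$ on $N$ extends to a faithful $k$-linear action of $\Aut H$;
\item[(R)] every extension $R$ of the fixed field $N^{\Aut H}$ that is regular over $k$ and satisfies $\bar kR=\bar k(t)$ is a rational function field over $k$.
\end{itemize}

\begin{Thm}\label{GAR}
The group $\Sz(8)$ has a GAR-realisation over every field of characteristic $0$.
\end{Thm}
By Matzat's embedding theorem (\textit{loc.\ cit.}), it follows that every finite embedding problem with kernel $\Sz(8)$ over a Hilbertian field of characteristic $0$ has a proper solution. The two theorems are proved in \S\ref{proofmain} and \S\ref{proofGAR}.

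\begin{Rem}
We do not compute a defining polynomial for $L$. We make no claim about the groups $\Sz(q)$ with $q>8$, since our genus calculation is particular to $q=8$.
\end{Rem}

Let us describe the construction. The group $\Sz(8)$ is the centraliser in $G=\Sp_4(8)$ of an outer involution $\tau$. We consider coverings of the $z$-line with monodromy in $G\rtimes\la\tau\ra$, branched at $0$, $\infty$ and the two roots of $z^2-z+b$. The local monodromy is $\tau$ at $0$, a conjugate of a transvection at each of the two roots, and an element of $2$-power order at $\infty$. Over the curve that parametrises these coverings, the points above $z=0$ with inertia group $\la\tau\ra$ form a torsor under $\Sz(8)$. We have to find a component of this curve which is isomorphic to $\mathbb{P}^1$ over $\QQ$ and over which the torsor is geometrically connected.

When the monodromy is irreducible, such a covering is determined by a type, which takes two values, and by a solution in $\FF_8^4$ of the equations
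\begin{equation}\label{intro-Sigma}
x_0x_2=x_1^4+x_3^4,\qquad x_1x_3=x_0^4+x_2^4.
\end{equation}
Thirty-six of the solutions are parametrised by the vectors of order $9$ in $(\ZZ/9\ZZ)^2$, taken up to sign, and the braids act linearly in this parametrisation. We obtain a component of degree $72$ over the $b$-line, with $21$, $17$ and $36$ points above $b=0$, $1/4$ and $\infty$ respectively. It has genus $0$ and a divisor of odd degree. Two trace calculations show that the monodromy group of the torsor contains elements of orders $5$ and $7$, which forces it to be the whole of $\Sz(8)$.

Several ingredients are classical. The realisation of groups by means of braid orbits of genus $0$ goes back to Fried and Matzat; see \cite{FV} and \cite[Chapter III]{MM}. That the residue extension at a branch point is governed by the centraliser of inertia is a form of the branch cycle argument; such residue extensions are studied, for example, in \cite{KLN}. We handle them with Deligne's tangential base points \cite[\S 15]{De}. Eliminating $x_2$ from (\ref{intro-Sigma}) leads to the Cayley cubic, and our parametrisation is a twisted form of its well-known uniformisation by a torus; see \cite{CL}.

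\numberwithin{Thm}{section}
\numberwithin{equation}{subsection}

\section{Preliminaries}
We write $\FF=\FF_8$, and fix $\alpha\in\FF$ with $\alpha^3=\alpha+1$. Note that $x^{16}=x^2$ for all $x\in\FF$.

\subsection{The Suzuki Group}\label{Suzuki}
Let $V=\FF^4$, with standard basis $e_1,\ldots,e_4$ and alternating form
$$\la a,c\ra=a_1c_4+a_2c_3+a_3c_2+a_4c_1.$$
Put $G=\Sp(V)$, and denote by $\varphi$ the automorphism of $G$, of order $3$, that squares the entries of a matrix.

The kernel of the map $\Lambda^2V\rightarrow\FF$ given by the form contains the invariant vector $e_1\wedge e_4+e_2\wedge e_3$. The quotient of the kernel by this vector has the basis
$$e_1\wedge e_2,\quad e_1\wedge e_3,\quad e_2\wedge e_4,\quad e_3\wedge e_4.$$
Let $\delta(g)$ be the matrix by which $g\in G$ acts in this basis. Then $\delta$ is the exceptional automorphism of $G$, and $\delta^2=\varphi$. Thus $\tau:=\varphi\delta$ is an involution commuting with $\varphi$. Its group of fixed points
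$$H:=G^{\tau}$$
is the Suzuki group $\Sz(8)$; see \cite{Ti} or \cite[\S 4.6]{Ge}. We write $\bar G=G\rtimes\la\tau\ra$.

We will use two results of Suzuki \cite{Su}. First, $\Aut H=H\rtimes\la\varphi\ra$. Secondly, the maximal subgroups of $H$ have orders $448$, $52$, $20$ and $14$. In particular, no proper subgroup of $H$ has order divisible by $35$.

\begin{Lem}\label{orders}
An element of $H$ of trace $1$ has order $5$. An element of $H$ of trace $\alpha$ has order $7$.
\end{Lem}
\begin{proof}
The two trivial composition factors of $\Lambda^2V$ contribute $1+1=0$ to the trace, so $\tr\tau(g)=(\tr\Lambda^2g)^2$. If $g\in H$ has trace $c$, then $\tr\Lambda^2g=c^4$, and the characteristic polynomial of $g$ is $\lambda^4+c\lambda^3+c^4\lambda^2+c\lambda+1$. For $c=1$, its roots are the primitive fifth roots of unity. For $c=\alpha$, it equals $(\lambda^2+\alpha^5\lambda+1)(\lambda^2+\alpha^6\lambda+1)$, with roots $\alpha^{\pm1}$ and $\alpha^{\pm3}$.
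\end{proof}

\subsection{Root Elements}
For any non-zero $v\in V$, define two involutions in $G$ by
$$T_v(a)=a+\la a,v\ra v,\qquad S_v=\tau(T_v).$$
Since the characteristic is $2$, the transvection $T_v$ determines $v$. For any $g\in G$, we have
\begin{equation}\label{conj}
gT_vg^{-1}=T_{gv},\qquad \tau(g)S_v\tau(g)^{-1}=S_{gv}.
\end{equation}
The elements $T_v$ and $S_v$ together form a conjugacy class of $\bar G$, denoted by $\mathcal C$.

\begin{Lem}\label{identities}
For any non-zero $v$, $w\in V$, we have:
\begin{itemize}
\item[(i)] $\la S_va,a\ra=0$ for all $a\in V$. In particular, $T_w$ fixes $S_vw$;
\item[(ii)] $S_vS_w+S_wS_v=\la v,w\ra^4\cdot\mathrm{Id}$, and $\tr(S_vS_w)=0$;
\item[(iii)] $S_{S_vw}=T_vS_wT_v$, and $S_{T_vw}=S_vS_wS_v=S_w+\la v,w\ra^4S_v$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $n(v)=v_1v_4+v_2v_3$. From $T_va\wedge T_vc=a\wedge c+v\wedge(\la a,v\ra c+\la c,v\ra a)$, we read off
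\begin{equation}\label{matrix}
S_v=(1+n(v)^2)\,\mathrm{Id}+m_v,\qquad
m_v=\begin{pmatrix}
0&v_2^4&v_1^4&0\\
v_3^4&0&0&v_1^4\\
v_4^4&0&0&v_2^4\\
0&v_4^4&v_3^4&0
\end{pmatrix}.
\end{equation}
In $\la m_va,a\ra$ and in $\tr(m_vm_w)$, every monomial occurs twice. This gives (i) and the assertion on the trace. The map $v\mapsto m_v$ is additive and $m_v^2=n(v)^4\,\mathrm{Id}$. Polarising this identity gives the rest of (ii). Part (iii) follows from (\ref{conj}) and (ii).
\end{proof}

\begin{Lem}\label{j}
For any non-zero $v\in V$, put $J_v=(T_vS_v)^2$. Then $J_v\in H$ and $J_vv=v$. Moreover, for any non-zero $w\in V$,
$$\tr(J_vJ_w)=\la v+S_vv,\,w+S_ww\ra^2.$$
\end{Lem}
\begin{proof}
We have $J_v=T_vT_{S_vv}$, and $v$ is orthogonal to $S_vv$. So $J_v$ fixes $v$ and $J_v^2=1$. Hence $\tau(J_v)=(S_vT_v)^2=J_v^{-1}=J_v$. Write $T_a=\mathrm{Id}+t_a$. Then $J_v=\mathrm{Id}+t_v+t_{S_vv}$, and the formula follows from $\tr t_a=0$ and $\tr(t_at_c)=\la a,c\ra^2$.
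\end{proof}

\section{Triples in $G\rtimes\la\tau\ra$}\label{TRIPLES}
In this section, we introduce the monodromy data of our coverings and classify them up to conjugation by $H$.

\subsection{}
Denote by $\mathcal N$ the set of triples $(g_0,g_1,g_2)\in\bar G^3$ such that
\begin{itemize}
\item[-] $g_0=\tau$ and $g_1$, $g_2\in\mathcal C$;
\item[-] the order of $g_0g_1g_2$ is a power of $2$;
\item[-] the group $G\cap\la g_0,g_1,g_2\ra$ acts irreducibly on $V$.
\end{itemize}
The \textit{braid operations} are
\begin{equation}\label{PQ}
\begin{split}
P(g_0,g_1,g_2)&=(g_0,\;g_1,\;(g_0g_1)^{-1}g_2(g_0g_1)),\\
Q(g_0,g_1,g_2)&=(g_0,\;g_1g_2g_1^{-1},\;g_1).
\end{split}
\end{equation}
They preserve the group generated by a triple and the conjugacy class of its product, so they permute $\mathcal N$. Let $\mathcal X$ be the quotient of $\mathcal N$ by conjugation by $\tau$. Then $P$ and $Q$ act on $\mathcal X$, and they commute with the natural action of $H\rtimes\la\varphi\ra$.

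\begin{Lem}\label{infinity}
We have $(PQ)^2=1$ on $\mathcal X$.
\end{Lem}
\begin{proof}
All the $g_i$ are involutions. With $h=g_1g_2g_1$, we have $PQ(\tau,g_1,g_2)=(\tau,h,h\tau g_1\tau h)$. Applying $PQ$ again gives $(\tau,\tau g_1\tau,\tau g_2\tau)$.
\end{proof}

\subsection{}
\begin{Defn}
A pair $(v,w)$ of non-zero vectors is \textit{admissible} if the order of $\tau T_vT_w$ is a power of $2$ and the group $\la T_v,T_w,S_v,S_w\ra$ acts irreducibly on $V$. The set of admissible pairs is denoted by $\mathcal P$.
\end{Defn}

By Lemma \ref{identities} (i), no $S_v$ is a transvection. So each element of $\mathcal X$ has a unique representative of one of the two forms
$$(v,w)_{\one}:=(\tau,T_v,T_w),\qquad (v,w)_{\two}:=(\tau,T_v,S_w).$$
The element $\tau T_vS_w$ is conjugate to $S_w\tau T_v=\tau T_wT_v$, which is conjugate to $(\tau T_vT_w)^{-1}$. Therefore either triple lies in $\mathcal N$ if and only if $(v,w)$ is admissible, and
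$$\mathcal X=\mathcal P\times\{\one,\two\}.$$
By (\ref{conj}), an element $h\in H$ acts on both copies of $\mathcal P$ by $(v,w)\mapsto(hv,hw)$. Put
$$A(v,w)=(T_vw,v),\qquad B(v,w)=(S_vw,v).$$

\begin{Lem}\label{types}
The operation $Q$ preserves the types. It acts as $A$ on type $\one$ and as $B$ on type $\two$. The operation $P$ exchanges the types, and $P^2$ acts on type $\one$ as
$$A^{-1}B:(v,w)\longmapsto(v,T_vS_vw).$$
In particular, $A$ and $B$ are permutations of $\mathcal P$ that commute with $H$.
\end{Lem}
\begin{proof}
We have $Q(v,w)_{\one}=(\tau,T_{T_vw},T_v)$. The triple $Q(v,w)_{\two}=(\tau,T_vS_wT_v,T_v)$ is conjugate under $\tau$ to $(\tau,T_{S_vw},S_v)$. The operation $P$ replaces $g_2$ by $T_v\tau(g_2)T_v$. So $P(v,w)_{\one}=(v,S_vw)_{\two}$ and $P(v,w)_{\two}=(v,T_vw)_{\one}$.
\end{proof}

\subsection{Invariants}
To any pair of non-zero vectors we associate $\mathbf x(v,w)=(x_0,x_1,x_2,x_3)\in\FF^4$, where
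$$x_0=\la v,w\ra,\quad x_1=\la S_vv,w\ra,\quad x_2=\la S_wv,S_vw\ra,\quad x_3=\la S_wv,w\ra.$$
These are invariant under $H$. Since $S_v$ and $S_w$ are symplectic involutions, they are self-adjoint. So exchanging $v$ and $w$ exchanges $x_1$ and $x_3$, and leaves $x_0$ and $x_2$ unchanged.

\begin{Prop}\label{formulae}
We have:
\begin{itemize}
\item[(i)] $\mathbf x(B(v,w))=(x_1,x_2,x_3,x_0)$;
\item[(ii)] $\la S_vv,S_wv\ra=(x_0+x_1)^4$ and $\la S_vw,S_ww\ra=(x_0+x_3)^4$;
\item[(iii)] $\mathbf x(A(v,w))=(x_0,\;x_3+x_0^4x_1,\;x_2+x_0x_1^4,\;x_1)$;
\item[(iv)] $\tr(S_vS_wT_vT_w)=x_0x_2+x_1^4+x_3^4$.
\end{itemize}
\end{Prop}
\begin{proof}
We use Lemma \ref{identities} throughout.

(i). Put $w'=S_vw$. Then $S_{w'}v=T_vS_wT_vv=S_wv$. Substituting in the definitions gives $\mathbf x(v,w')=(x_1,x_0,x_3,x_2)$. Now exchange the two vectors.

(ii). With the same $w'$, we have $S_vS_{w'}+S_{w'}S_v=x_1^4\,\mathrm{Id}$. Applying this to $v$, we get
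$$x_1^4v=S_vS_wv+T_vS_wS_vv=(S_vS_w+S_wS_v)v+\la S_wS_vv,v\ra v=(x_0^4+\la S_vv,S_wv\ra)v.$$
This is the first formula, and the second follows by symmetry.

(iii). Put $w''=T_vw=w+x_0v$, so that $S_{w''}=S_w+x_0^4S_v$. The first two invariants of $(v,w'')$ are $x_0$ and $x_1$. The last one is $\la S_{w''}v,w\ra=x_3+x_0^4x_1$. By (ii), the remaining one is
$$\la S_wv+x_0^4S_vv,\;S_vw+x_0S_vv\ra=x_2+x_0(x_0+x_1)^4+x_0^5=x_2+x_0x_1^4.$$
Now exchange the two vectors.

(iv). For any endomorphism $m$ of $V$, we have
$$\tr(mT_vT_w)=\tr m+\la mv,v\ra+\la mw,w\ra+x_0\la mv,w\ra.$$
Take $m=S_vS_w$ and apply (ii).
\end{proof}

\begin{Prop}\label{classify}
The group $H$ acts freely on $\mathcal P$. Two admissible pairs lie in the same $H$-orbit if and only if they have the same invariants.
\end{Prop}
\begin{proof}
Let $(v,w)\in\mathcal P$. By Lemma \ref{identities} (ii), every word in $S_v$ and $S_w$ is a linear combination of the four words $\mathrm{Id}$, $S_v$, $S_w$, $S_vS_w$, with coefficients that only depend on $x_0$. Consider the eight vectors $mv$ and $mw$, where $m$ runs over these four words. Their span is stable under $S_v$ and $S_w$. It contains $v$ and $w$, so it is also stable under $T_v$ and $T_w$. By irreducibility, it is $V$. An element of $H$ that fixes $v$ and $w$ commutes with $S_v$ and $S_w$, so it fixes the eight vectors. This proves that the action is free.

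The Gram matrix of the eight vectors only depends on $\mathbf x(v,w)$. Indeed, by self-adjointness it suffices to know $\la mv,w\ra$, $\la mv,v\ra$ and $\la mw,w\ra$ for the four words $m$. The first of these are the invariants themselves. The others are zero or are given by Proposition \ref{formulae} (ii).

Now let $(v',w')\in\mathcal P$ have the same invariants. The linear relations among vectors that span $V$ form the kernel of their Gram matrix. Hence there is a unique $g\in G$ that sends the eight vectors of $(v,w)$ to those of $(v',w')$. It conjugates $T_v$, $T_w$, $S_v$, $S_w$ to $T_{v'}$, $T_{w'}$, $S_{v'}$, $S_{w'}$ respectively. Applying $\tau$, we see that $\tau(g)$ has the same property. Then $\tau(g)v=v'$ and $\tau(g)w=w'$, and $\tau(g)$ agrees with $g$ on all eight vectors. Thus $g\in H$.
\end{proof}

\begin{Lem}\label{bound}
The set $\mathcal X/H$ has at most $142$ elements.
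\end{Lem}
\begin{proof}
If $(v,w)\in\mathcal P$, then $(\tau T_vT_w)^2=S_vS_wT_vT_w$ is unipotent and so has trace $0$. Applying Proposition \ref{formulae} (iv) to $(v,w)$ and to $B(v,w)$, we see that $\mathbf x(v,w)$ satisfies the equations (\ref{intro-Sigma}).

If $x_0=0$, these equations say that $x_3=x_1$ and $x_2^4=x_1^2$, which leaves $8$ solutions. For each of the $7$ other values of $x_0$, the first equation determines $x_2$, and the second becomes
$$x_1^2+x_0^4x_1x_3+x_3^2=x_0^8.$$
This is an affine part of a smooth conic, so it has at most $9$ points over $\FF$. By Proposition \ref{classify}, we get $|\mathcal P/H|\le 8+63=71$.
\end{proof}

\section{A Braid Orbit}\label{ORBIT}

\subsection{Linearisation}
Let $\zeta\in\FF_{64}$ be a primitive ninth root of unity. For $i\in\ZZ/9\ZZ$, put $[i]=\zeta^i+\zeta^{-i}\in\FF$. Then
$$[i][j]=[i+j]+[i-j],\qquad [i]^2=[2i],$$
and $[i]=[j]$ if and only if $i=\pm j$. We have $[1]^3=[1]+[3]=[1]+1$, so we can choose $\zeta$ such that $[1]=\alpha$.

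Let $\Omega$ be the set of elements of order $9$ in $(\ZZ/9\ZZ)^2$, taken up to sign. It has $36$ elements. Define $\mathbf p:\Omega\rightarrow\FF^4$ by
$$\mathbf p(i,j)=([i],\;[j],\;[i-4j],\;[j+4i]).$$
This map is injective. Indeed, the first two entries determine $i$ and $j$ up to separate signs, and $[j+4i]=[-j+4i]$ only holds if $i=0$ or $j=0$.

\begin{Lem}\label{linear}
The transformations of $\FF^4$ in Proposition \ref{formulae} (iii) and (i) preserve $\mathbf p(\Omega)$. On $\Omega$ they are given by
$$A(i,j)=(i,\,j-4i),\qquad B(i,j)=(j,\,i-4j).$$
The group $\la A,B\ra$ is transitive on $\Omega$. The permutations $A$, $B$ and $A^{-1}B$ of $\Omega$ have $8$, $9$ and $21$ cycles respectively.
\end{Lem}
\begin{proof}
We have $[j+4i]+[4i][j]=[j-4i]$ and $[i-4j]+[i][4j]=[i+4j]$. Since $17\equiv-1\pmod 9$, the two transformations send $\mathbf p(i,j)$ to
$$([i],[j-4i],[i+4j],[j])=\mathbf p(i,j-4i),\qquad ([j],[i-4j],[j+4i],[i])=\mathbf p(j,i-4j)$$
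respectively. It follows that $A^{-1}B(i,j)=(j,i)$. So $\la A,B\ra$ contains the upper and the lower elementary matrices. These generate $\SL_2(\ZZ/9\ZZ)$, which is transitive on $\Omega$.

The permutation $A$ has three cycles of length $9$, on which $i$ is a unit, two cycles of length $3$, on which $i=\pm3$, and three fixed points, at which $i=0$.

We have $B^2(i,j)=(i-4j,-4i-j)$, and $B^4=-1$ on $(\ZZ/9\ZZ)^2$. So $B^2$ sends no non-zero vector to plus or minus itself. Hence all cycles of $B$ on $\Omega$ have length $4$, and there are $9$ of them.

The involution $A^{-1}B$ fixes exactly the six classes of the vectors $(i,\pm i)$ with $i$ a unit. So it has $6+15=21$ cycles.
\end{proof}

\subsection{An Explicit Pair}
For the rest of this section, put
$$v=e_2,\qquad w=e_2+\alpha e_4.$$

\begin{Lem}\label{pair}
The pair $(v,w)$ is admissible, and $\mathbf x(v,w)=\mathbf p(0,1)$.
\end{Lem}
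\begin{proof}
By (\ref{matrix}), the images of the basis vectors are as follows.
$$
\begin{array}{c|cccc}
&e_1&e_2&e_3&e_4\\ \hline
S_v&e_1&e_1+e_2&e_3&e_3+e_4\\
S_w&e_1+\alpha^4e_3&e_1+e_2+\alpha^4e_4&e_3&e_3+e_4\\
S_vS_w&e_1+\alpha^4e_3&e_2+\alpha^4e_3+\alpha^4e_4&e_3&e_4\\
T_vT_w&e_1+\alpha e_2+\alpha^2e_4&e_2&e_3+\alpha e_4&e_4
\end{array}
$$
We find $\mathbf x(v,w)=(0,\alpha,\alpha^4,\alpha)=\mathbf p(0,1)$. Both $S_vS_w$ and $T_vT_w$ are lower unitriangular. So their product $(\tau T_vT_w)^2$ is unipotent, and its order is a power of $2$.

Let $U\ne0$ be a subspace stable under $T_v$, $T_w$, $S_v$ and $S_w$. The vectors $v$, $w$, $S_vv$ and $S_vw$ form a basis of $V$. So $U$ is not orthogonal to both $v$ and $w$, and therefore it contains one of them. Since $\la S_vv,w\ra=\la S_vw,v\ra=\alpha\neq0$, it contains the other as well. Hence $U=V$.
\end{proof}

\subsection{}
We come to the calculation of the monodromy group of the torsor.

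\begin{Prop}\label{monodromy}
The orbit $\mathcal O\subset\mathcal P$ of $(v,w)$ under $\la A,B\ra$ is stable under $H$.
\end{Prop}
\begin{proof}
The group $H$ permutes the $\la A,B\ra$-orbits. Let $H_0$ be the stabiliser of $\mathcal O$. For any $(a,c)\in\mathcal O$, Lemma \ref{types} and Lemma \ref{j} give
$$(A^{-1}B)^2(a,c)=(a,J_ac)=(J_aa,J_ac).$$
Hence $J_a\in H_0$. The pairs $(v,w)$, $A^{-1}(v,w)$ and $B(v,w)$ have first entries $v$, $w$ and
$$u:=S_vw=e_1+e_2+\alpha e_3+\alpha e_4.$$
So $H_0$ contains $J_v$, $J_w$ and $J_u$.

We have $v+S_vv=e_1$. By Lemma \ref{j}, $\tr(J_vJ_a)$ is the square of the fourth coordinate of $a+S_aa$. If $n(a)=0$, then by (\ref{matrix}) this coordinate is $a_4^4a_2+a_3^5$. Since $n(w)=n(u)=0$, we obtain
$$\tr(J_vJ_w)=(\alpha^4)^2=\alpha,\qquad \tr(J_vJ_u)=(\alpha^4+\alpha^5)^2=1.$$
By Lemma \ref{orders}, the order of $H_0$ is divisible by $7$ and by $5$. By \S\ref{Suzuki}, we have $H_0=H$.
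\end{proof}

\subsection{}
Put $\mathcal Y=\mathcal O\times\{\one,\two\}\subset\mathcal X$. The next proposition collects what will be needed in the last section.

\begin{Prop}\label{summary}
We have:
\begin{itemize}
\item[(i)] $\mathcal Y$ is a single orbit of $\la P,Q\ra$;
\item[(ii)] $\mathcal Y$ is stable under $H\rtimes\la\varphi\ra$, which acts faithfully on it;
\item[(iii)] $\mathcal Y/H$ has $72$ elements, and it is the only $\la P,Q\ra$-orbit of this size in $\mathcal X/H$;
\item[(iv)] on $\mathcal Y/H$, the permutations $P$, $Q$ and $PQ$ have $21$, $17$ and $36$ cycles respectively.
\end{itemize}
\end{Prop}
\begin{proof}
By Lemma \ref{linear} and Lemma \ref{pair}, we have $\mathbf x(\mathcal O)=\mathbf p(\Omega)$. By Proposition \ref{classify} and Proposition \ref{monodromy}, $\mathcal O$ consists of all the admissible pairs with invariants in $\mathbf p(\Omega)$, and $\mathcal O/H$ is identified with $\Omega$.

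(i). Exchanging the two vectors of a pair preserves $\mathcal P$ and sends $\mathbf p(i,j)$ to $\mathbf p(-i,j+4i)$, so it preserves $\mathcal O$. By the proof of Lemma \ref{types}, $P$ acts on the underlying pairs as $A$ or $B$ followed by this exchange. So $\mathcal Y$ is stable under $P$ and $Q$. By the same lemma, $\la Q,P^2\ra$ is transitive on $\mathcal O\times\{\one\}$ and $P$ exchanges the types.

(ii). The automorphism $\varphi$ squares the invariants. So it preserves $\mathcal O$ and acts on $\Omega$ as multiplication by $2$, which has order $3$. Since $H$ acts freely on $\mathcal O$, the action of $H\rtimes\la\varphi\ra$ is faithful.

(iii). We have $|\mathcal Y/H|=2\cdot36$. Uniqueness follows from Lemma \ref{bound}, since $2\cdot72>142$.

(iv). We use Lemma \ref{types} and Lemma \ref{linear}. The cycles of $P$ correspond to those of $P^2$ on type $\one$, and there are $21$ of these. The permutation $Q$ has $8+9$ cycles. Finally, $PQ$ exchanges the types and is an involution by Lemma \ref{infinity}, so it has $36$ cycles.
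\end{proof}

\section{The Galois Extension}\label{GALOIS}

\subsection{Notations}
Let $K=\QQ(b)$, with algebraic closure $\bar K$. Write
$$\Gamma=\Gal(\bar K/K),\qquad \Gamma^{\mathrm{geo}}=\Gal(\bar K/\bar\QQ(b)).$$
Let $r_1$, $r_2\in\bar K$ be the roots of $z^2-z+b$. Inside the algebraically closed field $\bigcup_n\bar K(\!(z^{1/n})\!)$ of Puiseux series, let $M$ be the maximal algebraic extension of $\bar K(z)$ that is unramified outside $\{0,r_1,r_2,\infty\}$. Put $\Pi=\Gal(M/\bar K(z))$.

The field $M$ is normal over $K(z)$. So it is preserved by the action of $\Gamma$ on the coefficients of Puiseux series, and $\Gamma$ acts on $\Pi$ by conjugation. Let $I_0\subset\Pi$ be the inertia group of the place above $z=0$ given by the Puiseux expansion. Its elements multiply each $z^{1/n}$ by a root of unity. Therefore $\Gamma$ normalises $I_0$ and acts on it through the cyclotomic character. In particular, $\Gamma^{\mathrm{geo}}$ centralises $I_0$.

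\subsection{Hurwitz Monodromy}\label{Hurwitz}
We use the Riemann existence theorem and the braid description of its variation with the branch points (\cite[\S 1]{FV}, \cite[Chapter III, \S\S 1--2]{MM}). For our family they say the following.
\begin{itemize}
\item[(a)] There are generators $\gamma_0$, $\gamma_1$, $\gamma_2$, $\gamma_\infty$ of inertia groups above $0$, $r_1$, $r_2$, $\infty$ such that $\gamma_0\gamma_1\gamma_2\gamma_\infty=1$ and $\Pi$ is the free profinite group on $\gamma_0$, $\gamma_1$, $\gamma_2$.
\item[(b)] The outer action $\Gamma^{\mathrm{geo}}\rightarrow\Out\Pi$ is unramified outside $b=0$, $1/4$, $\infty$. For a suitable choice of the generators in (a), its image is topologically generated by the classes of the automorphisms $P$ and $Q$ defined by applying the formulae (\ref{PQ}) to $(\gamma_0,\gamma_1,\gamma_2)$. The images of suitable inertia groups at $b=0$, $1/4$ and $\infty$ are generated by $P$, $Q$ and $PQ$ respectively.
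\end{itemize}
To identify the braids in (b), take a real base point $0<b<1/4$, so that $0<r_1<r_2<1$. A positive loop around $b=1/4$ gives the positive half twist of $r_1$ and $r_2$, which is $Q$. A positive loop around $b=0$ carries $r_1$ once around $0$ in the positive direction. This full twist conjugates $\gamma_0$ and $\gamma_1$ by $\gamma_0\gamma_1$ and fixes $\gamma_2$, so it differs from $P$ by an inner automorphism.

After a simultaneous conjugation of the generators, we may assume that $\gamma_0$ generates $I_0$.

\subsection{}
By (a), we can regard $\mathcal N$ as a set of continuous homomorphisms $f:\Pi\rightarrow\bar G$, with $g_i=f(\gamma_i)$. The group $\Gamma$ acts on such homomorphisms through its action on $\Pi$.

\begin{Prop}\label{action}
The set $\mathcal N$ is stable under $\Gamma$. The induced action on $\mathcal X$ commutes with $H\rtimes\la\varphi\ra$. The action of $\Gamma^{\mathrm{geo}}$ on $\mathcal X$ has image $\la P,Q\ra$ and is unramified outside $b=0$, $1/4$, $\infty$. The inertia groups at these points act through conjugates of $\la P\ra$, $\la Q\ra$ and $\la PQ\ra$ respectively.
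\end{Prop}
\begin{proof}
An element of $\Gamma$ sends $\gamma_0$ to $\gamma_0^c$ for some $c\in\hat\ZZ^{\times}$. Since $\tau$ has order $2$, the condition $f(\gamma_0)=\tau$ is preserved. The group $\Gamma$ permutes the generators of the inertia groups above $\{r_1,r_2\}$, and those above $\infty$. Any $f\in\mathcal N$ sends all of the former into the class of involutions $\mathcal C$, and all of the latter to elements of $2$-power order. Finally, the action does not change the image of $f$. So $\mathcal N$ is stable. The groups $\la\tau\ra$ and $H\rtimes\la\varphi\ra$ act on the target of $f$, so they commute with $\Gamma$.

Let $\mathcal A$ be the closed subgroup of $\Aut\Pi$ consisting of the automorphisms that fix $\gamma_0$ and preserve $\mathcal N$. It contains $P$, $Q$ and the image of $\Gamma^{\mathrm{geo}}$. The centraliser of a basis element of a free profinite group is the closed subgroup that it generates (\cite[Theorem 9.1.12]{RZ}). So an inner automorphism that lies in $\mathcal A$ is the conjugation by an element of $I_0$. It acts on $\mathcal N$ as the conjugation by $1$ or $\tau$, hence trivially on $\mathcal X$. The action of $\mathcal A$ on $\mathcal X$ thus factors through the image of $\mathcal A$ in $\Out\Pi$, and the remaining assertions follow from \S\ref{Hurwitz} (b).
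\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Since $\Gamma^{\mathrm{geo}}$ is normal in $\Gamma$, the group $\Gamma$ permutes the $\la P,Q\ra$-orbits in $\mathcal X/H$. By Proposition \ref{summary} (iii), it preserves $\mathcal Y/H$, and therefore it preserves $\mathcal Y$.

By Proposition \ref{summary} (i), the subgroup $\Gamma^{\mathrm{geo}}$ is already transitive on $\mathcal Y$. So the $\Gamma$-set $\mathcal Y$ corresponds to a finite field extension $L/K$ such that $\QQ$ is algebraically closed in $L$. By Proposition \ref{summary} (ii), the group $\Aut H=H\rtimes\la\varphi\ra$ acts faithfully on this $\Gamma$-set, and hence on $L$ by $K$-automorphisms. Put $F=L^H$. Then $L/F$ is a Galois extension with group $H$, and $F/K$ corresponds to the $\Gamma$-set $\mathcal Y/H$.

It remains to show that $F$ is a rational function field over $\QQ$. Let $C$ be the smooth projective curve over $\QQ$ with function field $F$. It is geometrically connected, and $b:C\rightarrow\mathbb P^1$ has degree $72$. By Proposition \ref{action} and Proposition \ref{summary} (iv), this map is unramified outside $0$, $1/4$ and $\infty$, and there are $21$, $17$ and $36$ geometric points above these. The Riemann--Hurwitz formula gives
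$$2-2g(C)=(21+17+36)-72=2.$$
So $C$ has genus $0$. The reduced fibre $D$ above $b=1/4$ is a divisor of degree $17$ defined over $\QQ$. If $K_C$ is a canonical divisor, then $D+8K_C$ has degree $1$, and the Riemann--Roch theorem gives $C\cong\mathbb P^1_{\QQ}$. Thus $F=\QQ(t)$.

The assertion on number fields follows from Hilbert's irreducibility theorem. \qed

\subsection{Proof of Theorem \ref{GAR}}\label{proofGAR}
Let $k$ be a field of characteristic $0$, and let $N$ be the field of fractions of $L\otimes_{\QQ}k$. Since $L$ is regular over $\QQ$, the group $\Aut H$ acts faithfully on $N$, and $N^H=k(t)$. This is condition (A). By L\"uroth's theorem, $N^{\Aut H}=k(s)$ for some $s$, and $[k(t):k(s)]=3$.

Let $R$ be as in condition (R). It is a function field of genus $0$ over $k$, and
$$[R:k(s)]=[\bar k(t):\bar k(s)]=3.$$
So the polar divisor of $s$ in $R$ has odd degree. As in \S\ref{proofmain}, it follows that $R$ is rational over $k$. \qed

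\end{document}
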